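# Lossless lumpings of Markov chains: identification, polynomial growth and decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a stationary process lossless if it is an entropy rate preserving lumping of some finite Markov chain. We prove that an ergodic process is lossless iff it has finite rank and its words of length at most $n$ have only polynomially many different probabilities. The growth condition is equivalent to an arithmetic condition on the eigenvalues of the minimal linear representation. No positivity hypothesis on that representation is needed. This solves the identification problem of Blackwell and Koopmans for entropy rate preserving lumpings. For algebraic data, we give an algorithm which decides whether a process is lossless and constructs the chain. For a positive transition matrix, the lumped process is lossless iff it is a higher-order Markov chain.

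Keywords: lumping, entropy rate, identification problem, hidden Markov model, unambiguous automaton

MSC: 60J10 (60G10 94A17 68Q45 20M20)

## 1 Introduction

A *lumping* applies a function to each coordinate of a Markov chain. The entropy rate of the lumped process is in general given only by Blackwell's integral formula [5]. If the lumping preserves the entropy rate, then Shannon's finite formula for the chain applies instead. Geiger and Temmel [10] characterise this case for a given chain: the transition graph must not contain two paths with the same image which split and merge again.

Their criterion concerns a model, and one process has many models. A lumping may lose entropy although another chain produces the same process without loss. We call a process *lossless* if such a chain exists, and ask which processes are lossless. This is the *identification problem* of Blackwell and Koopmans [6], restricted to entropy rate preserving lumpings.

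Our first result answers the question in terms of the process alone. An ergodic process is lossless iff it has finite rank and its word probabilities take polynomially many values. The latter property is the one behind the method of types. Finite rank alone does not imply that a process is a lumping of any finite chain [9], and Heller's criterion [14] for this asks for an invariant polyhedral cone. Under polynomial growth, the existence of a Markov model is a conclusion.

Our second result makes the answer effective. Given a lumping with rational or algebraic transition probabilities, one can decide whether its entropy loss can be removed by changing the chain. No bound on the size of the new chain has to be supplied.

We also give conditions on the transition graph. Bounded split-merge lengths suffice for a lossless process. For a positive transition matrix, the process is lossless iff the lumping is weakly $k$-lumpable for some $k$. This links the two main themes of [10].

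## 2 Main results

### 2.1 Preliminaries

Let $\mathcal Y$ be a finite alphabet and $\mathcal Y^*$ the set of words, including the empty one. For matrices $(A_a)_{a\in\mathcal Y}$ and a word $w=a_1\cdots a_n$, write $A_w:=A_{a_1}\cdots A_{a_n}$. The letters $c$ and $C$ denote constants which may change between occurrences.

A function $f:\mathcal Y^*\to K$ into a field is a *rational series* if $f(w)=\lambda A_w\gamma$ for some row vector $\lambda$, square matrices $A_a$ and column vector $\gamma$. Such a representation is a *weighted automaton*, with an edge $(i,a,j)$ for each non-zero entry $A_a(i,j)$. A path from the support of $\lambda$ to the support of $\gamma$ is *accepting*. The automaton is *unambiguous* if each word labels at most one accepting path. A rational series is *Pólya* if its non-zero values lie in a finitely generated subgroup of $K^\times$.

We use two deep results from the literature.

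**Theorem A** (Bell and Smertnig [2, 3]). *A rational series over a field $K$ is Pólya iff an unambiguous automaton over $K$ computes it. Over a number field, this property is decidable from a weighted automaton for the series.*

**Theorem B** (Okniński and Salwa [18]). *Let $K$ be a finitely generated field and $H$ a subsemigroup of $\mathrm{GL}_k(K)$. If $H$ contains no free semigroup on two generators, then the group generated by $H$ has a nilpotent subgroup of finite index.*

### 2.2 Setting

Let $Y$ be a stationary ergodic process on $\mathcal Y$, and put $p(w):=\mathbb P(Y_1\cdots Y_{|w|}=w)$. The *rank* $r$ of $Y$ is the rank of the infinite matrix $(p(uv))_{u,v\in\mathcal Y^*}$. If $r<\infty$, there is a real representation
$$p(w)=\alpha M_w\beta \tag{1}$$
of dimension $r$, in which the vectors $\alpha M_u$ span all rows and the vectors $M_v\beta$ span all columns. This *minimal representation* is unique up to similarity, and it can be computed from any other representation [4]. Its entries may be negative. The *type count* of $Y$ is
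$$\tau_n:=\bigl|\{p(w):|w|\le n\}\bigr| .$$

A *lumping* $(P,g)$ consists of an irreducible stochastic matrix $P$ on a finite set $\mathcal X$ and a map $g:\mathcal X\to\mathcal Y$. We allow $P$ to be periodic. With $X$ the stationary chain, the lumped process is $(g(X_n))_n$. It is ergodic and has rank at most $|\mathcal X|$, see [11].

A *split-merge of length $n$* is a pair of different paths $(\check x,x'_1,\dots,x'_n,\hat x)$ and $(\check x,x''_1,\dots,x''_n,\hat x)$ in the transition graph with the same image under $g$.

A lumping preserves the entropy rate iff it has no split-merge [10, Theorem 1]. This also holds for periodic chains. Without a split-merge, a block of $X$ is determined by its image and its endpoints. With a split-merge of length $L-1$, condition on the lumped process and on $X_0,X_L,X_{2L},\dots$. The gaps are then independent, and each contributes the same positive conditional entropy.

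We call $Y$ *lossless* if it has the law of the lumped process of some entropy rate preserving lumping $(P,g)$. If $\mu$ is the invariant measure of $P$, the entropy rate of $Y$ is then $-\sum_{x,x'}\mu_xP_{xx'}\log_2P_{xx'}$.

### 2.3 Characterisation of lossless processes

The proofs of the statements in this section are in section 3.

**Theorem 1.** *Let $Y$ be stationary, ergodic and of finite rank. The following are equivalent.*

(a) *$Y$ is lossless.*

(b) *The non-zero eigenvalues of all the matrices $M_w$ lie in one finitely generated subgroup of $\mathbb C^\times$.*

(c) *There is a $C$ with $\tau_n\le n^C$ for all $n\ge2$.*

(d) *$\liminf_{n\to\infty}\log\tau_n/\log n<\infty$.*

Lossless processes have finite rank. Hence the theorem characterises them among all stationary ergodic processes. It also gives a dichotomy: for a process of finite rank, either $\tau_n$ is polynomially bounded, or it eventually exceeds every polynomial.

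Coding with a finite expected delay does not enlarge the class. Extend $Y$ to integer times. A code from $Y$ to $X$ has *radius* $R$ if each event $\{R\le j\}$ depends only on $Y_{-j},\dots,Y_j$, and on this event $X_0$ is a function of these symbols.

**Corollary 2.** *Let $Y$ be stationary, ergodic and of finite rank. Suppose that a shift-commuting measure isomorphism, with a radius of finite expectation, maps $Y$ to a stationary finite Markov chain. Then $Y$ is lossless.*

Polynomial growth cannot be weakened to subexponential growth in theorem 1.

**Example 3.** Let
$$P=\begin{pmatrix}0&1&0\\0&1/2&1/2\\1/2&0&1/2\end{pmatrix}.$$
Map the first state to $1$ and the other two to $0$. Runs of zeros are independent and have length $n\ge2$ with probability $(n-1)2^{-n}$. By lemma 8 below, this number is the spectral radius of $M_{10^n}$. These numbers involve every prime, so (b) fails and $Y$ is not lossless. However, $p(w)$ depends only on the multiset of complete run lengths and on the two boundary runs. Counting partitions gives $\tau_n\le\exp(C\sqrt n)$.

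### 2.4 Decidability

**Theorem 4.** *There is an algorithm with the following behaviour. Its input is a weighted automaton with real algebraic weights which computes the word probabilities of a stationary ergodic process $Y$. It decides whether $Y$ is lossless. If so, it returns an entropy rate preserving lumping with algebraic transition probabilities whose lumped process is $Y$.*

In particular, the input may be any lumping with a rational transition matrix. The proof is in section 4.

### 2.5 Conditions on the transition graph

The proofs of the statements in this section are in section 5. Call a split-merge *disjoint* if $x'_i\ne x''_i$ for all $i$.

**Proposition 5.** *If the disjoint split-merges of a lumping have bounded length, then its lumped process is lossless.*

A positive transition matrix loses entropy under every non-injective lumping [10]. The next theorem determines when another chain avoids this loss.

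**Theorem 6.** *Let $P$ be positive and let $Y$ be the lumped process of $(P,g)$. Then $Y$ is lossless iff it is a $k$-th order Markov chain for some $k$.*

For an arbitrary graph there is a zero–one law.

**Corollary 7.** *Fix a strongly connected graph and a lumping function. Either every stochastic matrix with this transition graph gives a lossless process, or Lebesgue-almost none does.*

### 2.6 Further discussion

Carlyle [7] represents every stationary process by a chain on an at most countable state space. As noted in [10], this representation preserves the entropy rate when it is finite. Theorems 1 and 4 cover all finite entropy rate preserving models.

The closest earlier work concerns weighted automata. Theorem A settles a conjecture of Reutenauer and rests on the theory of unit equations. Puch and Smertnig [20] relate finitely generated spectra to finite ambiguity for automata with invertible matrices. Growth of linear semigroups, including the passage to the groups attached to elements of fixed rank, is treated by Okniński [17].

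Our matrices are typically singular, and the word probabilities of a lossless process need not form a Pólya series. The work therefore consists in finding a suitable Pólya series attached to $Y$, and in turning its automaton, whose weights may be complex, into a Markov model of $Y$ itself.

The cocycle argument for corollary 2 follows the ideas of Krieger [16] and of Parry and Schmidt [19] for codes between Markov chains. The rank-one criterion used in theorem 6 goes back to Heller [14]; see [1] for the sharp bound on the order. Higher-order lumpability is studied in [10, 13].

We give no complexity bound for theorem 4. We also do not claim that the entropy rate of a process which is not lossless can never have a closed form.

## 3 Proof of the characterisation

We prove (a) $\Rightarrow$ (b) $\Rightarrow$ (c) in section 3.3 and (d) $\Rightarrow$ (a) in section 3.4. The implication (c) $\Rightarrow$ (d) is trivial. Sections 3.1 and 3.2 contain tools which are used again later.

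### 3.1 The minimal representation

**Lemma 8.** *The matrices $M_w$ span all $r\times r$ matrices, and $C^{-1}p(w)\le\|M_w\|\le Cp(w)$.*

*Proof.* Put $M:=\sum_aM_a$. The number $\alpha M_uM^nM_v\beta$ is the probability of seeing $u$, then $n$ arbitrary symbols, then $v$. By ergodicity, its Cesàro limit in $n$ is $p(u)p(v)$. Hence the Cesàro means of $M^n$ converge to $\beta\alpha$. The span of the $M_w$ is a closed algebra, so it contains all the matrices $M_v\beta\alpha M_u$. These span everything.

Choose bases $(\alpha M_{u_i})_{i\le r}$ and $(M_{v_j}\beta)_{j\le r}$. In these bases $M_w$ has the entries $p(u_iwv_j)$, which lie in $[0,p(w)]$ by stationarity. This gives the upper bound. The lower bound follows from (1). ∎

Let $s_n:=|\{M_w:|w|\le n\}|$. The entries just used show that
$$\tau_n\le s_n\le\tau_{n+C}^{\,r^2}. \tag{2}$$

Let $E$ be a non-zero complex matrix. The full matrix algebra is simple, so the matrices $M_vEM_u$ span it. Hence there is a finite set $F$ of pairs of words such that
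$$B\longmapsto\bigl(\operatorname{tr}(EM_uBM_v)\bigr)_{(u,v)\in F}\quad\text{is injective.} \tag{3}$$

Suppose that $Y$ is the lumped process of $(P,g)$. Define $P_a(x,x'):=P_{xx'}$ if $g(x')=a$, and $0$ otherwise. Then $p(w)=\mu P_w\mathbf 1$. The minimal representation arises from this one by restricting to an invariant subspace and passing to a quotient.

So there is a homomorphism $\pi$ from the real algebra $\mathcal B$ spanned by the $P_w$ with $\pi(P_w)=M_w$. For $N\in\mathcal B$ we have $\mu N\mathbf 1=\alpha\,\pi(N)\beta$ and $\operatorname{rank}\pi(N)\le\operatorname{rank}N$. Every eigenvalue of $\pi(N)$ is an eigenvalue of $N$.

### 3.2 From an automaton to a Markov chain

The next lemma needs only a comparison with $p$ up to constants. Ergodicity then yields equality of laws.

**Lemma 9.** *Let $\varphi$ be computed by an unambiguous automaton with non-negative weights. Suppose that there is a non-zero complex matrix $E$ with*
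$$|\operatorname{tr}(EM_w)|\le C\varphi(w)\quad\text{and}\quad\varphi(w)\le Cp(w)\qquad\text{for all }w.$$
*Then $Y$ is lossless.*

*Proof.* By (3) and lemma 8,
$$p(w)\le C\sum_{(u,v)\in F}\varphi(uwv).$$
Since $\sum_{|w|=n}p(w)=1$, the two bounds between $p$ and $\varphi$ give
$$\limsup_{n\to\infty}\Bigl(\sum_{|w|=n}\varphi(w)\Bigr)^{1/n}=1 .$$

Remove all states which lie on no accepting path, and let $A_a$ be the matrices of the remaining automaton. The displayed limit is the spectral radius of $\sum_aA_a$. Hence some strongly connected component $\mathcal Q$ has Perron root $1$. Let $\ell$ and $t$ be its positive left and right Perron vectors, with $\ell t=1$.

Define a Markov chain whose states are the edges of $\mathcal Q$. It moves from $(i,a,j)$ to $(j,b,k)$ with probability $A_b(j,k)t_k/t_j$. It is irreducible, with invariant measure $\ell_iA_a(i,j)t_j$. Lump each edge to its label. A split-merge would extend to two accepting paths with the same label. So this lumping preserves the entropy rate.

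Let $p'$ denote the word probabilities of its lumped process. For each $i\in\mathcal Q$, choose the label $u_i$ of a path from an initial state to $i$, and the label $v_i$ of a path from $i$ to a final state. Then
$$p'(w)\le\sum_{i,j\in\mathcal Q}\ell_iA_w(i,j)t_j\le C\sum_{i,j\in\mathcal Q}\varphi(u_iwv_j)\le C\sum_{i,j\in\mathcal Q}p(u_iwv_j)\le Cp(w).$$
Thus the law of the lumped process is stationary and absolutely continuous with respect to the ergodic law of $Y$. The two laws coincide. ∎

### 3.3 The lossless case

Let $(P,g)$ have no split-merge. Let $\Gamma$ be the group generated by the positive entries of $P$, and put $m:=|\mathcal X|!$. Let $\mathcal N$ be the set of matrices with entries in $\Gamma\cup\{0\}$ whose support is contained in the support of some $P_w$.

**Lemma 10.** *The set $\mathcal N$ is a semigroup containing every $P_w$. Let $N\in\mathcal N$. Every non-zero eigenvalue $\lambda$ of $N$ satisfies $\lambda^m\in\Gamma$. For every $\rho>0$, the spectral projector of $N$ for the eigenvalues of modulus $\rho$ belongs to $\mathcal N$.*

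*Proof.* Between two given states there is at most one path with a given image. Hence $P_w\in\mathcal N$, and each entry of a product of two elements of $\mathcal N$ is a sum with at most one non-zero term. So $\mathcal N$ is a semigroup. It follows that the graph of $N$ has at most one walk of a given length between two given vertices.

A walk of length $mj$, with $j\ge1$, contains a cycle whose length divides $m$. Inserting further turns of this cycle gives walks of length $m(j+1),m(j+2),\dots$ with the same endpoints. By uniqueness, these are the only such walks. So, for all large $j$, each entry of $N^{mj}$ has the form $c\theta^j$ with $c\in\Gamma\cup\{0\}$ and $\theta\in\Gamma$.

Collecting equal $\theta$ gives $N^{mj}=\sum_\theta\theta^jE_\theta$ for large $j$, with non-zero matrices $E_\theta\in\mathcal N$. Comparison with the Jordan decomposition shows that the numbers $\theta$ are the non-zero eigenvalues of $N^m$, and that the $E_\theta$ are their spectral projectors. All $\theta$ are positive. Hence $E_\theta$ is the projector of $N$ for the modulus $\theta^{1/m}$. ∎

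*Proof of (a) $\Rightarrow$ (b).* Every non-zero eigenvalue of $M_w=\pi(P_w)$ lies in the group $\{\lambda\in\mathbb C^\times:\lambda^m\in\Gamma\}$, which is finitely generated. ∎

*Proof of (b) $\Rightarrow$ (c).* Let $\Lambda$ be the group in (b). Let $\mathcal R$ be the ring generated by $\Lambda$ and the entries of the $M_a$. It is finitely generated.

For each $\lambda\in\Lambda$ of infinite order, there is a homomorphism $\sigma:\mathcal R\to\overline{\mathbb Q}$ such that $\sigma(\lambda)$ is not a root of unity. If $\lambda$ is algebraic, any homomorphism will do. If $\lambda$ is transcendental, then by Chevalley's theorem all but finitely many algebraic numbers occur as $\sigma(\lambda)$. By induction on the rank, we find $\sigma_1,\dots,\sigma_h$ such that only the torsion elements of $\Lambda$ are sent to roots of unity by all of them.

Each $\sigma_i(\mathcal R)$ lies in a number field, and $\sigma_i(\Lambda)$ consists of units outside a finite set of places. Include all archimedean places in this set. By Dirichlet's unit theorem, the map
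$$\lambda\longmapsto\bigl(\log|\sigma_i(\lambda)|_\nu\bigr)_{i,\nu},$$
with $\nu$ ranging over these places, has finite kernel and discrete image.

Let $\lambda$ be a non-zero eigenvalue of $M_w$, with $|w|\le n$. Then $\sigma_i(\lambda)$ is an eigenvalue of $\sigma_i(M_w)$. So each coordinate above is at most $Cn$. By the product formula, each is also at least $-Cn$. This leaves polynomially many possibilities for $\lambda$, and hence for $\operatorname{tr}M_w$.

By lemma 8, $M_w$ is determined by $r^2$ traces $\operatorname{tr}M_{wu}$ with fixed words $u$. Thus $s_n$ is polynomially bounded, and (2) gives (c). ∎

### 3.4 The case of polynomial growth

*Proof of (d) $\Rightarrow$ (a).* By (2), there is a $D$ with
$$s_n\le n^D\quad\text{for infinitely many }n. \tag{4}$$

*Step 1: a semigroup of invertible maps.* Let $k$ be the least rank of a non-zero $M_w$. The $M_w$ of rank $k$ span a non-zero ideal, and hence the whole matrix algebra. So one of them, say $Z=M_z$, has non-zero trace.

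Let $V\subseteq\mathbb C^r$ be the range of $Z$, and define
$$h(w):=ZM_w|_V\in\operatorname{End}(V).$$
The range of $h(w)$ is that of $ZM_wZ$, which has rank $0$ or $k$. So $h(w)$ is zero or invertible. Moreover,
$$h(w)h(w')=h(wzw'). \tag{5}$$
The non-zero $h(w)$ therefore form a semigroup $H\subseteq\mathrm{GL}(V)$. By lemma 8, $H$ spans $\operatorname{End}(V)$. In any basis, its entries lie in a finitely generated field.

By (5), a product of $n$ factors from a fixed finite subset of $H$ is determined by some $M_w$ with $|w|\le Cn$. So (4) has two consequences. First, $H$ contains no free semigroup on two generators. Second, $H$ does not contain $D+1$ elements which generate a free abelian group of rank $D+1$.

*Step 2: diagonalisation.* Let $G$ be the group generated by $H$. By theorem B, the identity component of its Zariski closure is solvable. By the Lie–Kolchin theorem, this component is triangularisable.

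Its unipotent elements form a normal subgroup of the closure. Their common fixed space is non-zero and $G$-invariant. Since $H$ spans $\operatorname{End}(V)$, this space is all of $V$. So the identity component is a torus. Its intersection $T$ with $G$ is a normal subgroup of finite index, and it is diagonal in a suitable basis of $V$.

*Step 3: $T$ is finitely generated.* Let $T'$ be the group generated by $H\cap T$. We claim that $T'=T$.

For $h\in H$, choose $e\ge2$ with $h^e\in T$, and put $\bar h:=h^{e-1}\in H$. For $b\in H\cap T$, the elements $hb\bar h$, $\bar hbh$ and $h^e$ lie in $H\cap T$. Hence $hbh^{-1}$ and $h^{-1}bh$ lie in $T'$, so $T'$ is normal in $G$. Modulo $T'$ we have $h^{-1}=\bar h$. So every coset of $T'$ contains an element of $H$. For a coset inside $T$, this element lies in $H\cap T\subseteq T'$. This proves the claim.

By step 1, the abelian group $T$ has rank at most $D$. Its diagonal entries lie in a finitely generated field. The multiplicative group of such a field is the product of a finite group and a free abelian group [15]. A subgroup of finite rank in a finite power of such a group is finitely generated. Hence so is $T$.

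*Step 4: a Pólya series.* Write $G=\bigcup_ig_iT$ with finitely many $g_i$. In the basis from step 2, each entry of $g_ib$, for $b\in T$, is an entry of $g_i$ times a diagonal entry of $b$. So the non-zero entries of all elements of $G$ lie in one finitely generated group.

Let $f(w)$ be the upper left entry of $h(w)$. It depends linearly on $M_w$, and it does not vanish identically because $H$ spans $\operatorname{End}(V)$. Thus $f(w)=\operatorname{tr}(EM_w)$ for some $E\ne0$, and $f$ is a Pólya series over $\mathbb C$.

By theorem A, an unambiguous automaton computes $f$. Replace each weight by its modulus. Since there is at most one accepting path for each word, the new automaton computes $\varphi:=|f|$. Lemma 8 gives $\varphi\le Cp$, and lemma 9 shows that $Y$ is lossless. ∎

### 3.5 Codes with finite expected radius

*Proof of corollary 2.* Let $\psi$ be the isomorphism and $X$ its image, on the state space $\mathcal X$. Let $\nu^-$ and $\nu^+$ be the laws of the past $y^-=(\dots,y_{-1},y_0)$ and of the future $y^+=(y_1,y_2,\dots)$. The limits
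$$\xi(y^-):=\lim_{j\to\infty}\frac{\alpha M_{y_{-j}\cdots y_0}}{p(y_{-j}\cdots y_0)},\qquad \eta(y^+):=\lim_{j\to\infty}\frac{M_{y_1\cdots y_j}\beta}{p(y_1\cdots y_j)}$$
exist almost surely. Indeed, in the bases of lemma 8 the coordinates are conditional probabilities, which form bounded martingales. We have $\xi\beta=\alpha\eta=1$.

Write a trajectory as $y^-wy^+$, where $w$ occupies the times $1,\dots,n$ and $y^+$ is shifted by $n$. By (1) and bounded martingale convergence, the law of $Y$ has density $\xi(y^-)M_w\eta(y^+)$ with respect to $\nu^-\otimes(\text{counting measure})\otimes\nu^+$.

Let $R_i$ be the coding radius at time $i$. Since $\mathbb ER<\infty$, there is an $L$ for which the events
$$A^-:=\{R_i\le-i\text{ for all }i\le-L\},\qquad A^+:=\{R_i\le i-1\text{ for all }i>L\}$$
have positive probability. The first depends only on $y^-$, and on it $y^-$ determines $X_i$ for $i\le-L$. The second depends only on $y^+$, and on it $y^+$ determines $X_i$ for $i>L$.

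Fix words $w,w'$ of length $n$. Consider the substitution $y^-wy^+\mapsto y^-w'y^+$, for those $(y^-,y^+)\in A^-\times A^+$ at which both densities are positive. It is injective and non-singular, with Radon–Nikodym derivative $\xi M_{w'}\eta/\xi M_w\eta$.

Its conjugate under $\psi$ has the same derivative and changes $X$ only at times in $(-L,n+L]$. Split the domain according to the old and the new block of $X$. On each piece, the derivative is the ratio of the probabilities of two paths of $n+2L+1$ steps. These ratios lie in a fixed set of at most $(n+2L+2)^{2|\mathcal X|^2}$ numbers.

There are only countably many pairs $w,w'$. So we can fix $(y^-,y^+)$ such that $\xi M_w\eta$ takes polynomially many values on the words of length $n$, for every $n$. Apply (3) with $E=\eta\xi\ne0$. It shows that $s_n$ is polynomially bounded. Now (2) and theorem 1 apply. ∎

## 4 Proof of decidability

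The proof of theorem 1 uses a word of minimal rank, which we have no means of recognising. We replace it by a finite descent through spectral projectors.

Define *admissible* projectors recursively. The identity is admissible. If $E$ is admissible and $EM_wE$ has a non-zero eigenvalue, then the spectral projector of $EM_wE$ for the eigenvalues of maximal modulus is admissible.

For an admissible $E$ of rank $k$, let $d_E(w)$ be the determinant of $EM_wE$ on the range of $E$. In terms of exterior powers,
$$d_E(w)=\operatorname{tr}\bigl(\textstyle\bigwedge^kE\cdot\bigwedge^kM_w\bigr).$$
Hence $d_E$ is a rational series. Call $E$ *terminal* if, for each $w$, the $k$ eigenvalues of $EM_wE$ on the range of $E$ have the same modulus.

**Lemma 11.** *If $Y$ is lossless, then $d_E$ is Pólya for every admissible $E$.*

*Proof.* Take a model without a split-merge. We show by induction that $E=\pi(\tilde E)$ for some $\tilde E\in\mathcal N\cap\mathcal B$. This is clear for the identity.

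If it holds for $E$, then $EM_wE=\pi(N)$ with $N:=\tilde EP_w\tilde E\in\mathcal N\cap\mathcal B$. Let $\rho>0$ be the spectral radius of $\pi(N)$. The projector of $N$ for the modulus $\rho$ is a real polynomial in $N$, and it lies in $\mathcal N$ by lemma 10. The same polynomial in $\pi(N)$ gives the projector of $\pi(N)$ for that modulus. This completes the induction.

By lemma 10, the non-zero eigenvalues of all the matrices $EM_wE$ now lie in $\{\lambda:\lambda^m\in\Gamma\}$. So do the non-zero values of $d_E$. ∎

**Lemma 12.** *If $E$ is terminal and $d_E$ is Pólya, then $Y$ is lossless.*

*Proof.* Take an unambiguous automaton for $d_E$, and replace each weight $x$ by $|x|^{1/k}$. The result computes $\varphi(w):=|d_E(w)|^{1/k}$. As $E$ is terminal, $\varphi(w)$ is the spectral radius of $EM_wE$. Therefore $|\operatorname{tr}(EM_w)|\le k\varphi(w)$ and $\varphi(w)\le C\|M_w\|\le Cp(w)$. Apply lemma 9. ∎

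*Proof of theorem 4.* Compute the minimal representation. Then run two searches in parallel.

*The first search* enumerates the finite strongly connected graphs with a lumping function and no split-merge. The absence of a split-merge is a reachability property in the graph of pairs of states with equal image, so it can be checked.

For each such graph, we ask for a stochastic matrix $P$ with this graph and an invariant measure $\mu$ such that $\mu P_w\mathbf 1=p(w)$ for all $|w|<r+|\mathcal X|$. These finitely many equations imply equality for all words [4]. By Tarski's theorem, their solvability is decidable, and an algebraic solution can be found when a real one exists. The first search thus stops iff $Y$ is lossless, and it then returns a model.

*The second search* starts with $E$ equal to the identity and repeats the following steps.

1. Decide by theorem A whether $d_E$ is Pólya. If it is not, stop and report that $Y$ is not lossless.
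2. Enumerate words $w$ until the eigenvalues of $EM_wE$ on the range of $E$ do not all have the same modulus.
3. Replace $E$ by the projector of $EM_wE$ for the eigenvalues of maximal modulus.

All matrices involved have computable algebraic entries. By lemma 11, a report in step 1 is correct.

Suppose that $Y$ is not lossless. If step 1 does not stop, then lemma 12 shows that $E$ is not terminal. So step 2 finds a word, and step 3 gives a non-zero projector of smaller rank. Hence the second search stops within $r$ rounds. In both cases one of the searches stops with the correct answer. ∎

## 5 Proofs of the conditions on the transition graph

*Proof of proposition 5.* Choose $L\ge1$ larger than the length of every disjoint split-merge. Fix a word $w$ of length $n$ and states $x,x'$ with $P_w(x,x')>0$. Let $\mathcal T$ be the union of the paths contributing to this entry, drawn as a graph on pairs (time, state). Call a time a *cut* if all these paths have the same state at that time.

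We claim that any $L$ consecutive times in $[1,n-1]$ contain a cut. Otherwise no single vertex of $\mathcal T$ meets all paths across this window. By Menger's theorem, two vertex-disjoint paths cross it. Extend both to $x$ and $x'$ inside $\mathcal T$. The maximal interval around the window on which they differ gives a disjoint split-merge of length at least $L$. This is a contradiction.

So consecutive cuts are at most $L$ apart, and the sum over paths factorises at the cuts. Hence $P_w(x,x')$ is a product of at most $n$ numbers from the finite set of entries of the matrices $P_v$ with $|v|\le L$. Such products take polynomially many values. The same holds for $p(w)=\mu P_w\mathbf 1$, and theorem 1 applies. ∎

*Proof of theorem 6.* An ergodic $k$-th order Markov chain is a lumping of its chain of $k$-blocks, and this lumping has no split-merge. So it is lossless.

Conversely, let $Y$ be lossless. We may assume that $g$ is onto. In this proof, $P_w$ and $\pi$ refer to the given positive matrix.

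For a non-empty word $v$, each column of $P_v$ is either positive or zero, and some column is positive. By the Perron–Frobenius theorem, there is a $\rho_v>0$ such that $\rho_v^{-n}P_v^n$ converges to a non-negative matrix $\Pi_v$ of rank one with a positive column. Thus
$$E_v:=\pi(\Pi_v)=\lim_{n\to\infty}\rho_v^{-n}M_v^n$$
has rank at most one. It is non-zero, because $\alpha E_v\beta=\mu\Pi_v\mathbf 1>0$. So $E_v$ is an admissible projector of rank one.

Fix a letter $z$ and put $E:=E_z$. By lemma 11 and theorem A, an unambiguous automaton computes $d(w):=\operatorname{tr}(EM_w)$. For all words $u,w$,
$$\rho_v^{-n}d(uv^nw)\longrightarrow\operatorname{tr}(EM_uE_vM_w)=\frac{\mu\,\Pi_zP_u\Pi_vP_w\Pi_z\mathbf 1}{\mu\,\Pi_z\mathbf 1}>0 .$$
Here we used $EBE=\operatorname{tr}(EB)E$, which holds because $E$ has rank one.

For large $n$, the accepting path of $uv^nw$ contains a cycle labelled by a power of $v$. Inserting this cycle, as in lemma 10, shows that $d(uv^nw)$ is eventually a geometric sequence on each residue class modulo some integer. A geometric sequence with a non-zero limit is constant. Hence $\rho_v^{-n}d(uv^nw)$ equals its limit for large $n$.

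By (3), $M_v^n=\rho_v^nE_v$ for large $n$. Therefore $\bigwedge^2M_v$ is nilpotent for every non-empty $v$. By Levitzki's theorem [21], a semigroup of nilpotent matrices is simultaneously strictly triangularisable. So there is a $k$ such that $M_w$ has rank at most one whenever $|w|=k$. For these words, (1) gives
$$p(uwv)\,p(w)=p(uw)\,p(wv)\qquad\text{for all }u,v.$$
This is the $k$-th order Markov property. ∎

*Proof of corollary 7.* Parametrise the matrices with the given graph by omitting one positive entry from each row. Each $p(w)$ is a rational function of the parameters with rational coefficients. Let $\tau_n^*$ be the number of different functions among those with $|w|\le n$.

Then $\tau_n\le\tau_n^*$ for every matrix. Equality holds when the parameters are algebraically independent over $\mathbb Q$, which is the case almost everywhere. By theorem 1, every matrix gives a lossless process if $\tau_n^*$ is polynomially bounded, and almost none does otherwise. ∎
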